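# Rogue waves in 2D deep water: large deviations up to and beyond the deterministic lifespan

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the pure gravity water waves equations in deep water with periodic Gaussian data of size $\varepsilon$. Berti, Grande, Maspero and Staffilani proved that a crest of height $\lambda=\lambda_0\varepsilon^{1-\delta}$ obeys the Gaussian large deviation law up to times $\lambda^{-5/2+}$, and up to times $\lambda^{-3+}$ if $\delta>3/5$. We prove this law for all $\varepsilon\ll\lambda\ll1$ and all $|t|\ll\lambda^{-3}$. Under mild conditions we reach the endpoint $|t|\le\tau_0\lambda^{-3}$. We also identify the shape of the rogue wave. Beyond this timescale, we show that dispersive focusing keeps the Gaussian rate for $|t|\le\lambda^{-R}$, with $R$ arbitrary. This gives the Gaussian lower bound for all polynomial times, and it rests on an almost global existence theorem near approximate invariant tori. The upper bound for unrestricted rogue waves beyond $\tau_0\lambda^{-3}$ remains open.

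## 1. Introduction

A rogue wave is a crest much higher than the surrounding sea. If the surface is a smooth Gaussian field of standard deviation $\varepsilon\sigma$, a crest of height $\lambda\gg\varepsilon$ has probability
$$\exp\Big(-\frac{\lambda^2}{2\sigma^2\varepsilon^2}(1+o(1))\Big).\tag{1.1}$$
Such a crest is produced by *dispersive focusing*: many modes happen to be in phase at one point. A nonlinear evolution destroys Gaussianity, and one asks for how long (1.1) survives.

Dematteis, Grafke and Vanden-Eijnden [DGV] treated this question as a large deviation problem. A rigorous answer for the cubic NLS equation was given in [GGKS]. For the KdV equation, Berforini D'Aquino and Grande [BG] used integrability to reach all polynomial times.

For the full water waves equations, the best result we know is due to Berti, Grande, Maspero and Staffilani [BGMS]. For $\lambda=\lambda_0\varepsilon^{1-\delta}$, $\delta\in(0,1)$ and small $\kappa>0$, they prove (1.1) when
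$$|t|\le\varepsilon^{-\frac52(1-\delta)+\kappa},\qquad\text{or}\qquad |t|\le\varepsilon^{-3(1-\delta)+\kappa}\ \text{ and }\ \delta>\tfrac35 .$$
The time $\lambda^{-3}$ is the lifespan known for general data of size $\lambda$ [BFP]. It is expected to be optimal because of five-wave resonances [CW, DLZ]. Informally, we prove the following.

- *The law (1.1) holds for all $\varepsilon\ll\lambda\ll1$ and $|t|\ll\lambda^{-3}$. If $\lambda\gg\varepsilon|\log\varepsilon|$, it holds as a lower bound for all times polynomial in $\lambda^{-1}$.*

### 1.1 Main results

Let $\eta$ be the surface elevation, $\psi$ the trace of the velocity potential, and $G(\eta)$ the Dirichlet–Neumann operator in infinite depth. On $\mathbb T=\mathbb R/2\pi\mathbb Z$ the equations are
$$\partial_t\eta=G(\eta)\psi,\qquad \partial_t\psi=-\eta-\frac{\psi_x^2}2+\frac{(\eta_x\psi_x+G(\eta)\psi)^2}{2(1+\eta_x^2)}.\tag{1.2}$$
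Here $\eta$ has zero mean and $\psi$ is defined modulo constants. We write (1.2) as $\dot\zeta=X(\zeta)$ in the variable
$$\zeta=\tfrac1{\sqrt2}\big(|D|^{-1/4}\eta+i|D|^{1/4}\psi\big)=\tfrac1{\sqrt{2\pi}}\sum_{j\ne0}\zeta_je^{ijx},\qquad \|\zeta\|_s^2=\sum_j|j|^{2s}|\zeta_j|^2 .$$

**Random initial data.** As in [BGMS], we fix $b>0$ and take
$$\zeta_j(0)=\varepsilon c_j|j|^{-1/4}g_j,\qquad c_j=e^{-b|j|},\qquad \sigma^2=\frac1{2\pi}\sum_{j\neq0} c_j^2,$$
where the $g_j$ are independent standard complex Gaussians. Then $\eta(0,x)$ has variance $\varepsilon^2\sigma^2$. Define
$$W(\zeta)=\sum_j\frac{|j|^{1/2}|\zeta_j|^2}{c_j^2},\qquad F(\zeta)=\frac1{\sqrt\pi}\sum_j|j|^{1/4}|\zeta_j|,\qquad \zeta^*_j=\frac{c_j^2|j|^{-1/4}}{2\sqrt\pi\,\sigma^2}.$$
We have $\sup\eta\le F(\zeta)$, $F(\zeta^*)=1$, $W(\zeta^*)=1/(2\sigma^2)$, and
$$F^2\le2\sigma^2W,\qquad \sigma^2W(|\zeta|-\zeta^*)=\sigma^2W(\zeta)-F(\zeta)+\tfrac12,\tag{1.3}$$
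where $|\zeta|=(|\zeta_j|)_j$.

Let $\mathfrak R^t(\lambda)$ be the event that the solution exists up to time $t$ and $\sup_x\eta(t,x)\ge\lambda$. Below, $\lambda$ and $t$ are functions of $\varepsilon$, and $f\ll g$ means $f/g\to0$ as $\varepsilon\to0$. At the endpoint we use the condition

**(H)** $b\ge1$, or $e^b$ is transcendental.

It excludes only countably many $b$, none of them rational.

**Theorem 1.1 (Rogue wave formation).** *Let $\varepsilon\ll\lambda\ll1$. Then*
$$\lim_{\varepsilon\to0}\frac{\varepsilon^2}{\lambda^2}\log\mathbb P\big(\mathfrak R^t(\lambda)\big)=-\frac1{2\sigma^2}\tag{1.4}$$
*in each of the following cases:*

*(i) $|t|\ll\lambda^{-3}$;*

*(ii) $|t|\le\tau_0\lambda^{-3}$, provided (H) holds and $\lambda\gg\varepsilon|\log\varepsilon|$. Here $\tau_0>0$ depends only on $b$.*

**Theorem 1.2 (Dispersive focusing).** *In both cases of Theorem 1.1, for every $\varrho>0$ there is $c>0$ such that, for small $\varepsilon$,*
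$$\mathbb P\Big(\inf_{x_0}\|\lambda^{-1}\zeta(t)-\zeta^*(\cdot-x_0)\|_1>\varrho\ \Big|\ \mathfrak R^t(\lambda)\Big)\le e^{-c\lambda^2/\varepsilon^2}.$$

Fix $M_0\in\mathbb N$. Let $\mathfrak F^t(\lambda)$ be the part of $\mathfrak R^t(\lambda)$ on which the first phases are aligned and the moduli have not moved:
$$|\arg\zeta_j(t)|\le\lambda^{1/2}\quad(|j|\le M_0),\qquad F\big(|\zeta(t')|-|\zeta(0)|\big)\le\lambda^{3/2}\quad(t'\text{ between }0\text{ and }t).$$

**Theorem 1.3 (Almost global dispersive focusing).** *Let $b>0$, $R\in\mathbb N$, $\varepsilon|\log\varepsilon|\ll\lambda\ll1$ and $|t|\le\lambda^{-R}$. Then*
$$\liminf_{\varepsilon\to0}\frac{\varepsilon^2}{\lambda^2}\log\mathbb P\big(\mathfrak R^t(\lambda)\big)\ \ge\ \lim_{\varepsilon\to0}\frac{\varepsilon^2}{\lambda^2}\log\mathbb P\big(\mathfrak F^t(\lambda)\big)=-\frac1{2\sigma^2}.$$

We add four comments.

1. **Comparison with [BGMS].** Theorem 1.1(i) contains their Theorem 1.1. It removes the restriction $\delta>3/5$, the loss $\varepsilon^\kappa$, and the requirement that $\lambda$ be a power of $\varepsilon$. Theorem 1.3 extends their result on synchronized phases to every $\delta\in(0,1)$ and every polynomial time.

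2. **Shape of the wave.** The surface associated with $\zeta^*$ is the normalized covariance $\sum c_j^2\cos jx/\sum c_j^2$. This is the profile found by Lindgren [Li] near a high maximum of a Gaussian process. Theorem 1.2 shows that, on these timescales, dispersive focusing accounts for all but an exponentially small fraction of rogue waves.

3. **Existence beyond $\lambda^{-3}$.** Theorem 1.3 includes the existence of the solution, which comes from the deterministic Theorem 4.1. The almost global results [BD, BMM2] use surface tension as a parameter, and [DIP] concerns large tori. The quasi-periodic solutions of [FG] have a generic set of excited modes. Here we need open sets of data in which all modes $|j|\le M$ are excited.

4. **What is not proved.** We do not prove the upper bound in (1.4) for $|t|\gg\lambda^{-3}$. It involves data tuned to five-wave resonances, for which even existence is unknown. By Theorem 1.3, a failure of (1.4) at polynomial times can only be an excess of rogue waves, caused by exchange of energy between modes.

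### 1.2 Ideas of the proof

**Upper bound.** On the timescale $\lambda^{-3}$, a five-wave resonance moves the actions only while it is also resonant for the nonlinear frequencies, as in Nekhoroshev's theory [Ne]. The optimal profile $\zeta^*$ is detuned from all these resonances. Tuning one of them costs more probability than the resulting exchange of energy can repay.

**Lower bound for $|t|\ll\lambda^{-3}$.** For nonresonant moduli the actions only oscillate. The phases are then shifted by a function of the initial moduli, and so remain uniformly distributed, as in [GGKS] and [BGMS, Section 4]. This replaces the random fixed point of [BGMS], whose exponential Lipschitz constant causes the restriction on $\delta$. The use of initial actions as parameters comes from [Bou, BFG].

**Lower bound for polynomial times.** We force the datum to lie within $\lambda^n$ of an approximate invariant torus. This costs only a factor $e^{-C\log^2\lambda}$ in probability. That polynomial stability suffices for such lower bounds was observed for KdV in [BG]. Long time stability of tori is known for semilinear equations, see for example [CGL]. For (1.2) we combine three estimates:

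- a formal normal form controls any fixed set of low modes;
- conservation of wave action controls the high modes in a weak norm;
- an energy adapted to the particle flow controls a high Sobolev norm.

The last two adapt the block-diagonalization and the straightening of the transport used in [BBHM, BFP, FG]. The essential point is that the loss of derivatives does not grow with the order of approximation.

**Organization and notation.** Part I is deterministic, and Part II proves Theorems 1.1–1.3. Fourier indices are nonzero integers, $\Omega_j=|j|^{1/2}$, $|y|_p=\sum|j|^p|y_j|$, and $\Pi_K$ is the projection on $|j|\le K$. The number $s_0$ is a fixed large Sobolev index.

# Part I. Deterministic water waves

## 2. Normal form and long time existence

Let $B=(G(\eta)\psi+\eta_x\psi_x)/(1+\eta_x^2)$ and $V=\psi_x-\eta_xB$. We write $\mathrm{Op}$ for the Bony–Weyl quantization. We use four known facts.

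**(F1) Analyticity** [BMV]. For $s\ge s_0$, the maps $X,V,B$ are analytic from a ball of $H^s$ to $H^{s-3}$. Moreover $d_\eta G(\eta)[h]\psi=-G(\eta)(Bh)-\partial_x(Vh)$, see [La].

**(F2) Formal integrability at order four** [DZ, CW], [BFP, Section 1]. We have $i\dot\zeta_j=\partial_{\bar\zeta_j}H$ with $H=\sum\Omega_j|\zeta_j|^2+H_3+H_4+\cdots$. Every monomial $\prod\zeta_{j_i}^\pm$ of $H$ has zero momentum, that is $\sum\pm j_i=0$. It is called resonant if also $\sum\pm\Omega_{j_i}=0$. No cubic monomial is resonant. The quartic part of the formal Birkhoff normal form depends only on the actions $I_j=|\zeta_j|^2$, and after regrouping it reads
$$Z_4=\frac1{2\pi}\sum_{j,k}jk\min(|j|,|k|)I_jI_k-\frac1{4\pi}\sum_j|j|^3I_j^2 .$$
Consequently $\nu_j(I):=\partial_{I_j}Z_4=j\,\mathsf v(I)+\mu_j(I)$, where
$$\mathsf v(I)=\frac1\pi\sum_kk|k|I_k,\qquad \mu_j(I)=-\frac{|j|^3}{2\pi}I_j-\frac1\pi\sum_{|k|>|j|}jk(|k|-|j|)I_k .\tag{2.1}$$

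**(F3) Lifespan** [BFP, Theorem 1.2]. For $s\ge s_0$ and small $r$, if $\|\zeta(0)\|_{s+4}\le r$, the solution exists for $|t|\le c_sr^{-3}$ and satisfies $\|\zeta(t)\|_s\le C_sr$. Solutions are unique, and a smooth solution continues smoothly as long as $\|\zeta\|_{s_0}$ stays small; see [ABZ] and [BFP, Section 1].

**(F4) Diagonalization** [BFP, Proposition 3.10 and Lemma 6.3]. Let $u=\zeta-\frac i{\sqrt2}|D|^{1/4}\mathrm{Op}(B)\eta$ be the good unknown. For small $\zeta$, the map $\zeta\mapsto u$ is Lipschitz from $H^{s+1}$ to $H^s$, and $\|\zeta\|_{s-1}\lesssim\|u\|_s$. Let $s\ge s_0$, and consider a smooth solution with $\|\zeta(0)\|_{2s}+\sup_t\|u(t)\|_s$ small. There are real-linear operators $\Theta(t)$, uniformly bounded with their inverses on $H^{s_0}$ and $H^s$, such that $z=\Theta u$ solves
$$\partial_tz=-i\,\mathrm{Op}\big(V\xi+\Gamma|\xi|^{1/2}\big)z+\mathcal R,\qquad \|\mathcal R\|_{s+1/2}\le C\|u\|_s .\tag{2.2}$$
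The function $\Gamma(t,x)$ is real and bounded in $W^{2,\infty}$.

We now describe the five-wave interactions. Let
$$\mathrm{Res}=\Big\{\ell\in\mathbb Z^{\mathbb Z\setminus\{0\}}:\ \sum|\ell_j|=5,\ \ \sum j\ell_j=\sum\Omega_j\ell_j=0\Big\},\qquad z^\ell=\prod_j z_j^{\ell_j^+}\bar z_j^{\ell_j^-}.$$
Since no cubic monomial is resonant, every resonant quintic monomial has this form.

Write $j_1,\dots,j_5$ for the indices of $z^\ell$, and $\underline k(\ell)$, $\bar k(\ell)$ for their smallest and largest modulus. Given the signs, any four indices determine the fifth, and one of the four has modulus at least $\bar k/4$. At most $Ck^4$ resonances have $\bar k=k$.

**Lemma 2.1 (Quintic normal form).** *There are $d\ge4$ and a polynomial map $\Phi$ such that, for large $s$ and small $\|\zeta\|_s$, we have $\|\Phi(\zeta)-\zeta\|_{s-d}\lesssim\|\zeta\|_s^2$. Along solutions, $z=\Phi(\zeta)$ satisfies*
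$$i\dot z_j=\big(\Omega_j+\nu_j(|z|^2)\big)z_j+\partial_{\bar z_j}Z_5(z)+\mathcal R_j,\qquad\|\mathcal R\|_{s-d}\lesssim\|\zeta\|_s^5,$$
*where $Z_5=\sum_{\ell\in\mathrm{Res}}T_\ell z^\ell$ and $|T_\ell|\lesssim\bar k(\ell)^d$.*

*Proof.* By (F1), the coefficients of each $H_n$ grow at most polynomially in the indices. A nonzero sum of at most five terms $\pm\Omega_{j_i}$ is an algebraic integer of degree at most $32$. Its conjugates are bounded by $5\max\Omega_{j_i}$, so its modulus is at least $(5\max\Omega_{j_i})^{-31}$.

In a Poisson bracket, momentum conservation fixes the contracted index. Hence the three formal Birkhoff steps that normalize the degrees $3,4,5$ produce only polynomially bounded coefficients. Let $\Phi$ be the Taylor polynomial of degree four of the resulting formal change of variables.

By (F2), the stated equation holds formally up to degree four. The error consists of finitely many homogeneous terms of degree at least five, and of $d\Phi(\zeta)$ applied to the Taylor remainder of $X$. A translation invariant polynomial map with polynomially bounded coefficients loses only a fixed number of derivatives. This gives the estimates. ∎

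Set $p=d+100$ and fix $s_*$ large. Suppose that $\|\zeta(0)\|_{s_*}\le La$, with $a$ small. By (F3) and Lemma 2.1, the function $y(\tau)=a^{-1}\Phi(\zeta(a^{-3}\tau))$ is defined for $|\tau|\le\tau_1(L)$, and
$$i\dot y_j=\big(a^{-3}\Omega_j+a^{-1}\nu_j(|y|^2)\big)y_j+\partial_{\bar y_j}Z_5(y)+a\mathcal R_j,\tag{2.3}$$
$$|y|_p+|\partial_{\bar y}Z_5(y)|_p+|\mathcal R|_p+a^{-1}|y-a^{-1}\zeta|_p\le C.\tag{2.4}$$
For $\ell\in\mathrm{Res}$ define the *detuning* $\Delta_\ell(I)=\nu(I)\cdot\ell=\mu(I)\cdot\ell$. From (2.3) and (2.1) we obtain
$$\frac d{d\tau}|y_j|^2=2\sum_\ell\ell_j^-\,\mathrm{Im}(T_\ell y^\ell)+2a\,\mathrm{Im}(\bar y_j\mathcal R_j),\tag{2.5}$$
$$\frac d{d\tau}y^\ell=-\frac ia\Delta_\ell(|y|^2)y^\ell+E_\ell,\qquad |E_\ell|\le C\sum_{i=1}^5\prod_{i'\ne i}|y_{j_{i'}}|,\tag{2.6}$$
$$|\Delta_\ell(I)-\Delta_\ell(I')|\le C\sum_{|j|\ge\underline k(\ell)}|j|^3|I_j-I_j'|.\tag{2.7}$$

## 3. Dynamics on the deterministic lifespan

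### 3.1 Rigidity of the optimal profile

**Lemma 3.1 (Detuning).** *Under (H) there is $\gamma_0>0$ such that $|\Delta_\ell((\zeta^*)^2)|\ge\gamma_0e^{-4b\underline k(\ell)}$ for all $\ell\in\mathrm{Res}$.*

*Proof.* Let $q=\underline k(\ell)$. We first show that $\ell_q+\ell_{-q}\ne0$. Suppose that $\ell_q=-\ell_{-q}$. If $|\ell_q|=2$, the one remaining index violates $\sum\Omega_j\ell_j=0$. If $|\ell_q|=1$, the remaining moduli $n_1,n_2,n_3>q$ satisfy $\sqrt{n_1}+\sqrt{n_2}=\sqrt{n_3}$. Momentum conservation then gives
$$2q\ge n_3-n_1-n_2=2\sqrt{n_1n_2}>2q,$$
a contradiction.

Since $\zeta^*$ is even in $j$, the last sum in (2.1) vanishes at $I=(\zeta^*)^2$. With $x=e^{-4b}$ we get
$$\Delta_\ell((\zeta^*)^2)=-Cq^{5/2}x^qf_\ell,\qquad f_\ell=\sum_j\ell_j(|j|/q)^{5/2}x^{|j|-q}.$$
If $b\ge1$, each of the at most four indices with $|j|>q$ contributes at most $2^{5/2}e^{-4}<1/8$. Hence $|f_\ell|\ge1/2$.

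If $x$ is transcendental, suppose that $f_\ell\to0$ along a sequence. Pass to a subsequence on which the signs are fixed, and on which $q$ and each gap $|j_i|-q$ is either constant or divergent. Then $f_\ell$ converges to the value at $x$ of a polynomial with algebraic coefficients. Its constant term is $\ell_q+\ell_{-q}\ne0$, so this value is nonzero, a contradiction. ∎

**Proposition 3.2 (Rigidity).** *Let $a_n\to0$, and let $\zeta^n$ be solutions with $a_n^{-1}\zeta^n(0)\to\zeta^\circ$ in $H^{s_*}$, where $W(\zeta^\circ)\le1/(2\sigma^2)$. Assume either that $a_n^3t_n\to0$, or that (H) holds and $a_n^3|t_n|\le\tau_0(b)$. Then $\zeta^n$ exists up to time $t_n$ for large $n$.*

*If moreover $\sup_x\eta^n(t_n,x)\ge a_n$ for all $n$, then $|\zeta^\circ|=\zeta^*$, and a subsequence of $a_n^{-1}\zeta^n(t_n)$ converges in $H^1$ to a translate of $\zeta^*$.*

*Proof.* The bounds (2.4) apply, with $\tau_1$ and $C$ depending only on $b$. We take $\tau_0\le\tau_1$, which gives existence.

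By (2.3), the moduli $|y^n(\tau)|$ are uniformly Lipschitz in the norm $|\cdot|_p$. Along a subsequence they converge uniformly in $|\cdot|_{p-1}$ to a Lipschitz function $r(\tau)$, and $a_n^3t_n\to\tau_\infty$. We have $r(0)=|\zeta^\circ|$ and $F(r(\tau_\infty))\ge1$.

Put $\mathfrak d^2=W(r(0)-\zeta^*)$. By (1.3), $F(r(0))\le1-\sigma^2\mathfrak d^2$. We claim that
$$|r(\tau_\infty)-r(0)|_1\le\tfrac12\sigma^2\mathfrak d^2.\tag{3.1}$$
Granting this, $1\le1-\frac12\sigma^2\mathfrak d^2$. Hence $\mathfrak d=0$ and $r(\tau_\infty)=r(0)=\zeta^*$. A limit point of $a_n^{-1}\zeta^n(t_n)$ then has moduli $\zeta^*$, and its surface reaches the height $1=F(\zeta^*)$ at some $x_0$. All its modes are therefore in phase at $x_0$, which is the conclusion.

The claim is trivial if $\tau_\infty=0$. We prove it under (H).

*Step 1: only tuned resonances act.* After a diagonal extraction, $(y^n)^\ell$ converges weakly-$*$ in $L^\infty$ to some $Y_\ell$, with $|Y_\ell|\le\prod_ir_{j_i}$. Multiplying (2.6) by $a_n$ and passing to the limit gives $\Delta_\ell(r^2)Y_\ell=0$ almost everywhere. Now pass to the limit in (2.5), and use that $\dot r_j=0$ almost everywhere on $\{r_j=0\}$. For almost every $\tau$,
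$$|\dot r|_1\le C\sum_{\ell:\ \Delta_\ell(r^2)=0}\bar k(\ell)^{d+1}\sum_i\prod_{i'\ne i}r_{j_{i'}}.\tag{3.2}$$

*Step 2: $0<\mathfrak d\le\mathfrak d_0$, with $\mathfrak d_0=\mathfrak d_0(b)$ small.* We have $|r_j(0)-\zeta_j^*|\le\mathfrak dc_j$ and $\zeta_j^*\le Cc_j^2$. Define the real number $k$ by $e^{-2bk}=\mathfrak d$. Consider the maximal interval around $0$ on which $|r(\tau)-r(0)|_1\le\mathfrak d^{5/2}$.

Let $q=\underline k(\ell)\le k$, so that $c_q^2\ge\mathfrak d$. On this interval, (2.7) and (2.4) give
$$|\Delta_\ell(r^2)-\Delta_\ell((\zeta^*)^2)|\le Cq^3(\mathfrak dc_q^3+\mathfrak d^2c_q^2)+C\mathfrak d^{5/2}\le Ck^3\mathfrak d^{1/2}c_q^4<\gamma_0c_q^4.$$
By Lemma 3.1, only resonances with $\underline k>k$ appear in (3.2). Also $\sum_{|j|>k}r_j\le C\mathfrak d$. Placing the weight on the largest factor in (3.2), we find
$$|\dot r|_1\le C|r|_{d+1}\Big(\sum_{|j|>k}r_j\Big)^3\le C\mathfrak d^3.$$
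For small $\mathfrak d_0$ the interval is therefore all of $[-\tau_1,\tau_1]$, and (3.1) follows. If $\mathfrak d=0$, apply the same argument with an arbitrarily small positive number in place of $\mathfrak d$.

*Step 3: $\mathfrak d>\mathfrak d_0$.* The Lipschitz bound gives $|r(\tau_\infty)-r(0)|_1\le C\tau_0$. Choose $\tau_0$ so that $C\tau_0\le\frac12\sigma^2\mathfrak d_0^2$. ∎

### 3.2 Nonresonant moduli

Fix $M\in\mathbb N$ and $\varkappa\in(0,1]$. Put $A_q=1$ for $q\le M$, and $A_q=\varkappa e^{-bq}$ for $q>M$.

**Proposition 3.3 (Explicit phases).** *Let $\rho_j\ge0$ satisfy*
$$\rho_j\le L|j|A_{|j|}\quad\text{for all }j,\qquad |\Delta_\ell(\rho^2)|\ge\gamma A_{\underline k(\ell)}^2\,\bar k(\ell)^{-6}\quad\text{for all }\ell\in\mathrm{Res}.\tag{3.3}$$
*There are $\tau_1,a_0,C>0$, depending only on $b,M,L,\gamma$, with the following property. If $a<a_0$ and $|\zeta_j(0)|=a\rho_j$ for all $j$, then the solution exists for $|t|\le\tau_1a^{-3}$, and*
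$$\sum_j|j|\,\big|\zeta_j(t)-e^{-it(\Omega_j+a^2\nu_j(\rho^2))}\zeta_j(0)\big|\le Ca\,(a+a^3|t|).\tag{3.4}$$

*Proof.* The first condition in (3.3) gives $\|\zeta(0)\|_{s_*}\le Ca$, so (2.3)–(2.6) apply. Let $\Xi(\tau)=\sum|j|^4\big||y_j|^2-\rho_j^2\big|$. By (2.4) and (2.5),
$$\Xi(\tau)\le Ca+C\sum_\ell\bar k^{\,d+4}\Big|\int_0^\tau y^\ell\,d\tau'\Big|.\tag{3.5}$$
Assume that $\Xi\le a^{9/10}$ between $0$ and $\tau$. Then $|y_j|\le\rho_j+a^{9/20}j^{-2}$. We split the sum in (3.5) into three parts.

*Resonances with $\bar k>a^{-1/40}$.* Since $|y^\ell|\le C\bar k^{-p}$, they contribute $O(a)$.

*Resonances with $A_{\underline k}<a^{1/3}$.* All five indices lie in $Q=\{j:A_{|j|}<a^{1/3}\}$, and
$$\sum_{j\in Q}|y_j|\le La^{3/10}\sum_j|j|A_{|j|}^{1/10}+Ca^{9/20}\le Ca^{3/10}.$$
They contribute at most $C|y|_{d+4}\,a^{6/5}=O(a)$.

*The remaining resonances.* Put $A=A_{\underline k}$. Then $A^2\bar k^{-6}\ge a^{2/3+3/20}\gg a^{9/10}$, so (2.7) and (3.3) give $|\Delta_\ell(|y|^2)|\ge\frac\gamma2A^2\bar k^{-6}$. Moreover $|\frac d{d\tau}\Delta_\ell(|y|^2)|\le C$.

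Every factor of $y^\ell$ is at most $C\bar kA$, and among any four factors one is at most $C\bar k^{-p}$. Integrating by parts with (2.6),
$$\Big|\int_0^\tau y^\ell\Big|\le Ca\sup\Big(\frac{|y^\ell|+|E_\ell|}{|\Delta_\ell|}+\frac{|y^\ell|}{\Delta_\ell^2}\Big)\le Ca\,\bar k^{16-p}.$$
These terms also contribute $O(a)$.

Thus $\Xi\le Ca$, and by continuity this holds for all $|\tau|\le\tau_1$. Hence $|\nu_j(|y|^2)-\nu_j(\rho^2)|\le Ca|j|$. By (2.3), the sequence $e^{i\tau(a^{-3}\Omega_j+a^{-1}\nu_j(\rho^2))}y_j$ has bounded derivative in $|\cdot|_1$. With (2.4), this proves (3.4). ∎

## 4. Almost global stability of approximate tori

Let $S=\{0<|j|\le M\}$. We call $J\in(0,\infty)^S$ *nonresonant* if $\mu(J)\cdot\ell\ne0$ for every $\ell\in\mathbb Z^S\setminus\{0\}$. By (2.1), the linear map $J\mapsto(\mu_j(J))_{j\in S}$ is triangular and invertible. Hence almost every $J$ is nonresonant.

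For $\varphi\in\mathbb T^S$, let $y(\varphi)$ have Fourier coefficients $\sqrt{J_j}e^{i\varphi_j}$ for $j\in S$, and zero otherwise. For a formal power series in $a$, the superscript $[n]$ denotes truncation after $a^n$.

**Theorem 4.1 (Almost global stability).** *Let $J$ be nonresonant and $R\in\mathbb N$. There are $n,s\in\mathbb N$, $a_0>0$, frequencies $\omega^{[n]}(a)\in\mathbb R^S$, and a function $U^{[n]}(\varphi)=ay(\varphi)+O(a^2)$ with the following properties.*

*The function $U^{[n]}$ is a polynomial in $a$ and a trigonometric polynomial in $(\varphi,x)$. If $a<a_0$, $\varphi\in\mathbb T^S$, and $\zeta(0)$ is smooth with $\|\zeta(0)-U^{[n]}(\varphi)\|_{2s}\le a^n$, then the solution exists for $|t|\le a^{-R}$ and*
$$\|\zeta(t)-U^{[n]}(\varphi-\omega^{[n]}t)\|_1\le a^2.$$

### 4.1 The formal torus

We call a real-linear operator *banded* if it couples the modes $j,k$ only when $\big||j|-|k|\big|$ is bounded, and its entries are trigonometric polynomials in $\varphi$. Let $\theta=(\varphi_j+jx)_{j\in S}$.

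**Lemma 4.2.** *There are real formal series $\omega_j=\Omega_j+a^2\nu_j(J)+O(a^3)$ and $\omega_{jk}$, a series $U=ay(\varphi)+O(a^2)$ of trigonometric polynomials in $\theta$, and a series $\mathcal P=\mathrm{Id}+O(a)$ of banded operators, such that*
$$\mathcal DU=X(U),\qquad dX(U)\mathcal P=\mathcal D\mathcal P+\mathcal P\Lambda.\tag{4.1}$$
*Here $\mathcal D=-\sum_{j\in S}\omega_j\partial_{\varphi_j}$, and*
$$(\Lambda v)_j=-i\omega_jv_j-2i\,\mathbf 1_{j\in S}\ y_j(\varphi)\sum_{k\in S}\omega_{jk}\,\mathrm{Re}\big(\overline{y_k(\varphi)}\,v_k\big).$$

*Proof.* Put $\zeta=ay$, so that the Hamiltonian becomes $H_2+aH_3+a^2H_4+\cdots$. For $j\in S$ write $y_j=\sqrt{I_j}e^{i\varphi_j}$. Let $\mathcal A_m$ be the space of formal sums
$$\sum f_{\ell\alpha\beta}(I)\,e^{i\ell\cdot\varphi}y^\alpha\bar y^\beta$$
of terms of momentum $m$, subject to three conditions: the multi-indices $\alpha,\beta$ are supported outside $S$; the number $|\ell|+|\alpha|+|\beta|$ is bounded over the sum; and each $f_{\ell\alpha\beta}$ is an analytic germ at $I=J$. We call $|\alpha|+|\beta|$ the normal degree.

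By momentum conservation, every coefficient of a product or Poisson bracket of such sums is a finite sum. Lie series and the chain rule are therefore valid in $\bigoplus_m\mathcal A_m[[a]]$.

The formal Birkhoff transformation brings the Hamiltonian to $H_2+a^2Z_4+\sum_{k\ge3}a^kZ^{(k)}$, where all terms commute with $H_2$. We next remove, for $k=3,4,\dots$, the terms of $Z^{(k)}$ with $\ell\ne0$ and normal degree at most two.

The bracket with $Z_4$ multiplies a term by $\pm i\,\nu(|y|^2)\cdot(\ell,\alpha-\beta)$. The momentum is zero, and by (2.1) $\mu_j(I)=0$ for $j\notin S$ when $I$ is supported in $S$. This factor is therefore $\pm i\mu(I)\cdot\ell$ plus terms of normal degree two. Since $\mu(J)\cdot\ell\ne0$, we can solve successively in normal degrees $0,1,2$. We obtain a real $\chi\in\mathcal A_0$, commuting with $H_2$, such that $Z^{(k)}+\{Z_4,\chi\}$ contains none of the unwanted terms. The other terms created by the Lie transform with generator $a^{k-2}\chi$ have order at least $a^{k+1}$.

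A term with $\ell=0$, zero momentum and normal degree at most two, which commutes with $H_2$, is of the form $f(I)$ or $f(I)|y_j|^2$. So the composition $\Psi=\mathrm{Id}+O(a)$ of all these transformations yields the real Hamiltonian
$$\mathcal N=Z(I)+\sum_{j\notin S}\omega_j(I)|y_j|^2+(\text{normal degree}\ge3).$$
The torus $\{y(\varphi)\}$ is invariant for $\mathcal N$, with frequencies $\omega_j=\partial_{I_j}Z(J)$. The linearized vector field along it is $\Lambda$, with $\omega_{jk}=\partial_{I_j}\partial_{I_k}Z(J)$.

Set $U=a\Psi(y(\varphi))$ and $\mathcal P=d\Psi(y(\varphi))$. Evaluating the identity $a^{-1}X(a\Psi)=d\Psi[X_{\mathcal N}]$ and its differential on the torus gives (4.1). At each order in $a$, the component $\Psi_j$ has momentum $j$, with $|\ell|$ bounded uniformly in $j$. This gives the stated structure of $U$ and $\mathcal P$. ∎

From now on $\underline\zeta(t)=U^{[n]}(\varphi-\omega^{[n]}t)$, and truncated series are evaluated at the angle $\varphi-\omega^{[n]}t$. Constants may depend on $n$, and $a$ is small depending on $n$. By (4.1) and (F1),
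$$\partial_t\underline\zeta-X(\underline\zeta)=O(a^n)\quad\text{in every }H^s.\tag{4.2}$$

### 4.2 The linearized flow

**Lemma 4.3.** *If $\dot w=dX(\underline\zeta)w+f$ on $[0,T]$, then*
$$\sup_{[0,T]}\|w\|_{-1}\le C(1+T)^3\mathcal E,\qquad \mathcal E:=\|w(0)\|_{s_0}+\sup_{[0,T]}\big(\|f\|_{s_0}+a^n\|w\|_{s_0}\big).$$
*The index $s_0$ does not depend on $n$.*

*Proof.* By (F1) we may replace $dX(\underline\zeta)$ by $(dX(U))^{[n]}$, with an error $O(\mathcal E)$ in $H^{s_0-3}$. The coefficients of $dX(U)$ are banded, by translation invariance, and lose at most three derivatives.

*Step 1: low modes.* We show that, for each fixed $K$,
$$\|\Pi_Kw\|_0\le C_K(1+T)^2\mathcal E.\tag{4.3}$$
The formal inverse $\mathcal Q$ of $\mathcal P$ has banded coefficients, and $\mathcal D\mathcal Q+\mathcal Q\,dX(U)=\Lambda\mathcal Q$. Take $K'\ge M$ larger than $K$ plus the bandwidth of $\mathcal P^{[n]}$, and set $v=\Pi_{K'}\mathcal Q^{[n]}w$. Only finitely many modes are involved, so
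$$\dot v=\Lambda^{[n]}v+O(\mathcal E),\qquad \Pi_Kw=\Pi_K\mathcal P^{[n]}v+O(\mathcal E).$$
The flow of $\Lambda^{[n]}$ preserves $|v_j|$ for $j\notin S$. For $j\in S$ it preserves $\mathrm{Re}(\bar y_jv_j)$, while $\mathrm{Im}(\bar y_jv_j)$ is affine in time. This flow thus grows at most linearly, and Duhamel's formula gives (4.3).

*Step 2: the good unknown.* Write the perturbation as $(h,\phi)$ in the variables $(\eta,\psi)$, and let $\varpi=\phi-Bh$. By (F1), the formal linearized system at $U$ is
$$h_t=G(\eta)\varpi-\partial_x(Vh),\qquad \varpi_t=-V\varpi_x-(1+\mathcal DB+VB_x)h.\tag{4.4}$$

Expand $G(\eta)=|D|+\sum_{k\ge1}a^kG_k$. We claim that each $G_k$ involves only finitely many modes. The harmonic function $e^{ijx+|j|y}$ gives the identity
$$G(\eta)e^{ijx+|j|\eta}=\mathrm{sgn}(j)\,D\,e^{ijx+|j|\eta}.$$
For $|j|$ large depending on $k$, all frequencies of $e^{ijx+|j|\eta}$ up to order $a^k$ lie within bounded distance of $j$. Hence $(G(\eta)-|D|)e^{ijx+|j|\eta}=O(a^{k+1})$. Induction on $k$ shows that $G_ke^{ijx}=0$ for large $|j|$, which proves the claim.

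Let $\mathcal S^m$ be the class of finite sums of operators $e^{i\ell\cdot\varphi}e^{ij x}\alpha(D)$ acting on mean-free $\mathbb C^2$-valued functions. Here $\alpha$ is a matrix symbol with $|\partial_\xi^r\alpha|\le C_r\langle\xi\rangle^{m-r}$. Call such an operator *finite* if all its symbols have compact support. Orders add under composition, and $[V_k\partial_x,\mathcal S^m]\subset\mathcal S^m$, where $V=\sum a^kV_k$.

Define $\mathcal Gw=(v^+,v^-)$ by $v^\pm=\frac1{\sqrt2}(|D|^{-1/4}h\pm i|D|^{1/4}\varpi)$. Let $\mathsf E=\mathrm{diag}(1,-1)$. System (4.4) says that $\mathcal D\mathcal G+\mathcal G\,dX(U)=\mathcal L\mathcal G$, where $\mathcal L=\sum a^k\mathcal L_k$ and
$$\mathcal L_0=-i|D|^{1/2}\mathsf E,\qquad \mathcal L_k+V_k\partial_x\in\mathcal S^{1/2}\quad(k\ge1).\tag{4.5}$$
Since $G(\eta)$ is symmetric and $V,B$ are real, $\mathcal L$ is fixed by the Lie algebra involution $\mathsf A\mapsto\mathsf A^\sharp=-\mathsf E\mathsf A^*\mathsf E$.

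*Step 3: high modes.* Suppose that the off-diagonal blocks of $\mathcal L_1,\dots,\mathcal L_{k-1}$ are finite. Let $\mathcal D_0=-\Omega\cdot\partial_\varphi$. We look for an off-diagonal $\mathsf S$ such that
$$\mathcal D_0\mathsf S+[\mathsf S,\mathcal L_0]+\mathcal L_k^{\rm off}\quad\text{is finite}.$$
The divisors are $\pm(|\xi|^{1/2}+|\xi+j|^{1/2})-\Omega\cdot\ell$, for finitely many $(\ell,j)$. They are elliptic of order $1/2$ for large $|\xi|$. As $\mathcal L_k^{\rm off}\in\mathcal S^{1/2}$, there is a solution $\mathsf S\in\mathcal S^0$. Replacing it by $(\mathsf S+\mathsf S^\sharp)/2$, we may assume $\mathsf S^\sharp=\mathsf S$.

The change of unknown $e^{a^k\mathsf S}$ replaces $\mathcal L$ by
$$\sum_{r\ge0}\frac{a^{kr}}{r!}\mathrm{ad}_{\mathsf S}^r\mathcal L+\sum_{r\ge1}\frac{a^{kr}}{r!}\mathrm{ad}_{\mathsf S}^{r-1}\mathcal D\mathsf S .$$
This series still satisfies (4.5) and is fixed by $\sharp$. Its off-diagonal blocks are now finite up to order $k$.

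Iterating, we find $\mathcal U=\mathrm{Id}+O(a)$, with coefficients in $\mathcal S^0$, which transforms $\mathcal L$ into $\widetilde{\mathcal L}+\mathcal F$. The coefficients of $\mathcal F$ are finite. The series $\widetilde{\mathcal L}$ is block-diagonal and fixed by $\sharp$, hence skew-adjoint.

Put $\tilde v=\mathcal U^{[n]}\mathcal G^{[n]}w$. All coefficients of $\mathcal U,\mathcal G,\widetilde{\mathcal L}$ have order at most one, whatever the power of $a$. Therefore
$$\partial_t\tilde v=(\widetilde{\mathcal L}+\mathcal F)^{[n]}\tilde v+O(\mathcal E)\quad\text{in }L^2.$$
For some $K=K(n)$ we deduce $\frac d{dt}\|\tilde v\|_0\le C\|\Pi_Kw\|_0+C\mathcal E$. Finally, $\mathcal U^{[n]}$ is invertible on $L^2$, and $\|w\|_{-1}\lesssim\|\mathcal G^{[n]}w\|_0$. The lemma now follows from (4.3). ∎

### 4.3 The particle flow

**Lemma 4.4.** *There is a formal series $\mathsf m=1+O(a)$ of real trigonometric polynomials in $\theta$ such that, with $V=V(U)$,*
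$$\mathcal D\mathsf m+V\mathsf m_x-V_x\mathsf m=0.$$

*Proof.* The equation says that $\mathsf m\partial_x$ commutes with $\mathcal D+V\partial_x$. It suffices to conjugate the latter field to one with constant coefficients, by Lie transforms with generators $a^k\beta(\theta)\partial_x$. We then take for $\mathsf m\partial_x$ the preimage of $\partial_x$. Note that
$$[\beta\partial_x,\mathcal D+V\partial_x]=(\beta V_x-V\beta_x-\mathcal D\beta)\partial_x.$$

Let $\langle\cdot\rangle$ be the projection on the harmonics $e^{i\ell\cdot\theta}$ with $\Omega\cdot\ell=0$, that is, on the kernel of $\mathcal D_0$. We first remove all other harmonics, order by order, by inverting $\mathcal D_0$.

Write $\eta=a\eta_1+a^2\eta_2+\cdots$, and similarly for $\psi$. Then $V_1=\partial_x\psi_1$, $V_2=\partial_x\psi_2-\partial_x\eta_1|D|\psi_1$ and $\mathcal D_0\eta_1=|D|\psi_1$. The first generator is $\beta=|D|^{-1}\partial_x\eta_1$, which solves $\mathcal D_0\beta=V_1$. It removes $V_1$, and the surviving coefficient of $a^2$ is
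$$\big\langle V_2+\tfrac12(\beta\,\partial_xV_1-V_1\beta_x)\big\rangle=\big\langle\partial_x\psi_2-\partial_x\eta_1|D|\psi_1+\beta\,\partial_x^2\psi_1\big\rangle.\tag{4.6}$$

We compute this coefficient. A product of Fourier coefficients $\eta_{1,k}\psi_{1,l}$ survives $\langle\cdot\rangle$ only if $l=\pm k$. At second order, the first equation in (1.2) is
$$\mathcal D_0\eta_2=|D|\psi_2+D(\eta_1D\psi_1)-|D|(\eta_1|D|\psi_1).$$
The symbol $(k+l)l-|k+l||l|$ of its quadratic part vanishes for $l=\pm k$. Hence $\langle\partial_x\psi_2\rangle=0$, and (4.6) equals
$$-\frac i\pi\sum_k\sum_{l=\pm k}k|k|\,\langle\eta_{1,k}\psi_{1,l}\rangle\,e^{i(k+l)x}.$$
Here $\langle\eta_{1,k}\psi_{1,k}\rangle=\frac1{2|k|}\langle\mathcal D_0(\eta_{1,k}^2)\rangle=0$, and $\langle\eta_{1,k}\psi_{1,-k}\rangle=\frac i2(J_k-J_{-k})$. So (4.6) is the constant $\mathsf v(J)$.

The field is now
$$\mathcal D_0+a^2\big(-\nu(J)\cdot\partial_\varphi+\mathsf v(J)\partial_x\big)+O(a^3),$$
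with all coefficients in the kernel of $\mathcal D_0$. Its $a^2$ part multiplies $e^{i\ell\cdot\theta}$ by $-i\mu(J)\cdot\ell$, which is nonzero for $\ell\ne0$. For $k=3,4,\dots$, a generator $a^{k-2}\beta\partial_x$ with $\mathcal D_0\beta=0$ therefore removes the nonconstant terms of order $a^k$. Its other effects have order at least $a^{k+1}$. ∎

### 4.4 Proof of Theorem 4.1

Take $s_0$ to be an integer, and set
$$s_1=s_0+3,\quad s=4s_1+4,\quad N=a^{-2R-2},\quad P=(2R+2)s+1,\quad n=2P.$$
Let $w=\zeta-\underline\zeta$. We treat positive times; negative times are identical. Suppose that on $[0,T]$, with $T\le a^{-R}$, the solution is smooth and
$$\|w\|_{s_1}\le a^P,\qquad\|u\|_s\le a^{1/2}.\tag{4.7}$$
Both inequalities are strict at $t=0$. By (F3) and continuity, it suffices to improve both of them on $[0,T]$.

*The high norm.* Let $\mathsf g(\xi)=|\xi|^s\vartheta(\xi/N)$, where $\vartheta$ is smooth, vanishes on $[-1,1]$, and equals $1$ outside $[-2,2]$. Set $\mathsf p=\mathsf g(\mathsf m^{[n]}\xi)$. Uniformly in $N$, the symbol $\mathsf p-\mathsf g$ is $O(a)$ as a symbol of order $s$. The symbol $\mathsf p$ is $O(1)$ as a symbol of order $s$, and $O(N^{-1/2})$ as a symbol of order $s+\frac12$.

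With $\{f,g\}=f_\xi g_x-f_xg_\xi$ and the velocity $V$ of the true solution, we have
$$\partial_t\mathsf p+\{V\xi,\mathsf p\}=\xi\,\mathsf g'(\mathsf m^{[n]}\xi)\,e,\qquad e:=\partial_t\mathsf m^{[n]}+V\mathsf m^{[n]}_x-V_x\mathsf m^{[n]}.$$
Lemma 4.4, (F1) and (4.7) give $\|e\|_{L^\infty}\le Ca^P$.

We use the standard symbolic calculus [BMM1]. For symbols of orders $m,m'$ with $W^{2,\infty}$ coefficients, $i[\mathrm{Op}(f),\mathrm{Op}(g)]-\mathrm{Op}(\{f,g\})$ has order $m+m'-2$, with norm controlled by the seminorms of $f$ and $g$.

Apply $\mathrm{Op}(\mathsf p)$ to (2.2). The operator $\mathrm{Op}(V\xi+\Gamma|\xi|^{1/2})$ is self-adjoint. Regarding $\mathsf p$ as a symbol of order $s+\frac12$, we see that the commutator with $\mathrm{Op}(\Gamma|\xi|^{1/2})$, the remainder of the calculus, and $\mathrm{Op}(\mathsf p)\mathcal R$ all contribute $O(N^{-1/2}\|u\|_s)$. Hence
$$\frac d{dt}\|\mathrm{Op}(\mathsf p)z\|_0\le C(N^{-1/2}+a^P)\|u\|_s\le Ca^{R+1}\|u\|_s.\tag{4.8}$$

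For the frequencies below $2N$, write $z=\Theta\underline u+\Theta(u-\underline u)$, where $\underline u$ is the good unknown of $\underline\zeta$. Then
$$\|\Pi_{2N}z\|_s\le C\|\underline u\|_s+CN^s\|u-\underline u\|_{s_0}\le Ca+CN^sa^P\le Ca.$$
Moreover $\|z\|_s\le\|\mathrm{Op}(\mathsf p)z\|_0+Ca\|z\|_s+\|\Pi_{2N}z\|_s$. Integrating (4.8), we obtain $\sup\|u\|_s\le Ca+Ca\sup\|u\|_s$. Thus $\|u\|_s\le Ca$, which improves the second bound in (4.7). It also gives $\|w\|_{s-1}\le Ca$.

*The low norm.* By (4.2) and (F1), $\dot w=dX(\underline\zeta)w+f$ with
$$\|f\|_{s_0}\le C(a^n+\|w\|_{s_1}^2)\le Ca^{2P}.$$
Lemma 4.3 gives $\|w\|_{-1}\le Ca^{2P-3R}$. By interpolation,
$$\|w\|_{s_1}\le\|w\|_{-1}^{3/4}\|w\|_{s-1}^{1/4}\le Ca^{\frac32P-\frac94R}\ll a^P,$$
because $P>9R/2$. This improves the first bound in (4.7). ∎

# Part II. Probability of rogue waves

Throughout this part $a=\lambda$ and $\varkappa=\varepsilon/\lambda\to0$.

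## 5. The upper bound and the shape of rogue waves

We use the large deviation principle for Gaussian measures [Bog, Section 4.9]. The sets $\mathcal K_\vartheta=\{W\le\vartheta\}$ are compact in $H^{s_*}$, and for every closed $\mathcal C\subset H^{s_*}$,
$$\limsup_{\varepsilon\to0}\varkappa^2\log\mathbb P\big(\lambda^{-1}\zeta(0)\in\mathcal C\big)\le-\inf_{\mathcal C}W.\tag{5.1}$$

**Proposition 5.1.** *Let $\varepsilon\ll\lambda\ll1$. Assume that $|t|\ll\lambda^{-3}$, or that (H) holds and $|t|\le\tau_0\lambda^{-3}$. Let $\mathfrak B$ be the part of $\mathfrak R^t(\lambda)$ on which $\lambda^{-1}\zeta(t)$ is at $H^1$-distance greater than $\varrho>0$ from the translates of $\zeta^*$. Then*
$$\limsup\varkappa^2\log\mathbb P(\mathfrak R^t(\lambda))\le-\frac1{2\sigma^2},\qquad \limsup\varkappa^2\log\mathbb P(\mathfrak B)<-\frac1{2\sigma^2}.$$

*Proof.* Fix $\vartheta<1/(2\sigma^2)$. We claim that there is $\varrho'>0$ such that, for small $\varepsilon$, the event $\mathfrak R^t(\lambda)$ implies $\mathrm{dist}(\lambda^{-1}\zeta(0),\mathcal K_\vartheta)\ge\varrho'$. Otherwise compactness gives a sequence as in Proposition 3.2 with $W(\zeta^\circ)\le\vartheta$. This contradicts $|\zeta^\circ|=\zeta^*$. Now apply (5.1) and let $\vartheta\uparrow1/(2\sigma^2)$.

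Likewise, there are $\vartheta>1/(2\sigma^2)$ and $\varrho'>0$ such that, for small $\varepsilon$, the event $\mathfrak B$ implies $\mathrm{dist}(\lambda^{-1}\zeta(0),\mathcal K_\vartheta)\ge\varrho'$. Otherwise, letting $\vartheta\downarrow1/(2\sigma^2)$ and $\varrho'\downarrow0$, we obtain a sequence of data in $\mathfrak B$ whose rescalings converge to a point of $\mathcal K_{1/(2\sigma^2)}$. This contradicts the last assertion of Proposition 3.2. Apply (5.1) again. ∎

## 6. The lower bounds

Fix $\vartheta>0$. Truncating and slightly dilating $\zeta^*$, we find $M\ge M_0$ and a box $\mathcal B$ with nonempty interior, compact in $(0,\infty)^S$, such that
$$\inf_{J\in\mathcal B}F(\sqrt J)>1,\qquad\sup_{J\in\mathcal B}W(\sqrt J)\le\frac1{2\sigma^2}+\vartheta.\tag{6.1}$$

### 6.1 Times $|t|\ll\lambda^{-3}$

Let $\rho_j=|\zeta_j(0)|/\lambda$. The $\rho_j^2$ are independent exponential variables with means $\varkappa^2c_j^2|j|^{-1/2}$. Let $\mathbb Q$ be the law obtained by making $(\rho_j^2)_{j\in S}$ uniform on $\mathcal B$, with all other moduli and all phases unchanged. Comparing densities and using (6.1), we get
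$$\mathbb P\ge|\mathcal B|\exp\Big(-\varkappa^{-2}\big(\tfrac1{2\sigma^2}+\vartheta\big)\Big)\,\mathbb Q.\tag{6.2}$$

We check that (3.3) holds with $\mathbb Q$-probability at least $1/2$, for some $L,\gamma$ independent of $\varepsilon$. The first condition fails with probability at most $1/4$ if $L$ is large.

For the second, let $q=\underline k(\ell)$, and choose $j$ with $|j|=q$ and $\ell_j\ne0$. By (2.1), $\Delta_\ell(\rho^2)$ is an affine function of $\rho_j^2$ with slope $-q^3\ell_j/2\pi$. The density of $\rho_j^2$ is at most $Cq^{1/2}A_q^{-2}$. The second condition thus fails with probability at most
$$C\gamma\sum_{\ell\in\mathrm{Res}}\bar k(\ell)^{-6}\le C'\gamma,$$
which is at most $1/4$ for small $\gamma$.

Choose $\alpha\in(0,\pi/2)$ with $\cos\alpha\cdot\inf_{\mathcal B}F(\sqrt J)>1$. Given the moduli, the initial phases are independent and uniform. With conditional probability $(\alpha/\pi)^{2M}$ we therefore have
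$$\big|\arg\zeta_j(0)-t(\Omega_j+\lambda^2\nu_j(\rho^2))\big|\le\alpha\pmod{2\pi}\qquad\text{for all }j\in S.$$
When this and (3.3) hold, Proposition 3.3 shows that the solution exists up to time $t$, and that
$$\lambda^{-1}\eta(t,0)\ge\cos\alpha\cdot\inf_{\mathcal B}F(\sqrt J)-C\varkappa-C(\lambda+\lambda^3|t|)>1$$
for small $\varepsilon$. Hence $\mathbb Q(\mathfrak R^t(\lambda))\ge\frac12(\alpha/\pi)^{2M}$. By (6.2), and since $\vartheta$ is arbitrary,
$$\liminf\varkappa^2\log\mathbb P(\mathfrak R^t(\lambda))\ge-\frac1{2\sigma^2}.\tag{6.3}$$

### 6.2 Polynomial times: proof of Theorem 1.3

On $\mathfrak F^t(\lambda)$ we have $F(\lambda^{-1}\zeta(0))\ge1-\lambda^{1/2}$. The upper bound for $\mathbb P(\mathfrak F^t(\lambda))$ follows from (5.1) and (1.3).

For the lower bound, choose a nonresonant $J\in\mathcal B$. Apply Theorem 4.1 with $\varphi=\omega^{[n]}t$, and put $h=U^{[n]}(\varphi)$. Suppose that $\|\zeta(0)-h\|_{2s}\le\lambda^n$. Then the solution exists up to time $t$, and in the meantime its moduli stay within $O(\lambda^2)$ of $\lambda\sqrt J$ in $H^1$. At time $t$,
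$$\zeta(t)=\lambda y(0)+O(\lambda^2)\quad\text{in }H^1.$$
The coefficients of $y(0)$ on $S$ are positive, and $\eta(t,0)=\lambda F(\sqrt J)+O(\lambda^2)\ge\lambda$. So $\mathfrak F^t(\lambda)$ occurs for small $\varepsilon$.

The function $h$ has a fixed finite set of Fourier modes. Hence $W(h)=\lambda^2(W(\sqrt J)+O(\lambda))$. The Cameron–Martin formula and the symmetry of the ball give
$$\mathbb P\big(\|\zeta(0)-h\|_{2s}\le\lambda^n\big)\ge e^{-W(h)/\varepsilon^2}\,\mathbb P\big(\|\zeta(0)\|_{2s}\le\lambda^n\big).$$
For a small constant $c>0$, the last event contains $\{|g_j|^2\le c\lambda^{2n}e^{b|j|}\text{ for all }j\}$. Its probability is therefore at least
$$\prod_j\big(1-\exp(-c\lambda^{2n}e^{b|j|})\big)\ge e^{-C\log^2\lambda}.$$
Indeed, the first $O(|\log\lambda|)$ factors are each at least $c\lambda^{2n}/2$, and the product of the others is at least $1/2$.

Since $\lambda\gg\varepsilon|\log\varepsilon|$, we have $\varkappa^2\log^2\lambda\to0$. By (6.1),
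$$\liminf\varkappa^2\log\mathbb P(\mathfrak F^t(\lambda))\ge-\frac1{2\sigma^2}-\vartheta.$$
Letting $\vartheta\to0$ proves Theorem 1.3. ∎

### 6.3 Proof of Theorems 1.1 and 1.2

The upper bound in (1.4) is the first estimate of Proposition 5.1. The lower bound is (6.3) in case (i), and Theorem 1.3 with $R=4$ in case (ii). This proves Theorem 1.1. Dividing the bound for $\mathbb P(\mathfrak B)$ in Proposition 5.1 by the lower bound for $\mathbb P(\mathfrak R^t(\lambda))$ proves Theorem 1.2. ∎

## References

[ABZ] T. Alazard, N. Burq, C. Zuily, *On the Cauchy problem for gravity water waves*, Invent. Math. 198 (2014).

[BBHM] P. Baldi, M. Berti, E. Haus, R. Montalto, *Time quasi-periodic gravity water waves in finite depth*, Invent. Math. 214 (2018).

[BD] M. Berti, J.-M. Delort, *Almost global solutions of capillary-gravity water waves equations on the circle*, Springer, 2018.

[BFG] J. Bernier, E. Faou, B. Grébert, *Rational normal forms and stability of small solutions to nonlinear Schrödinger equations*, Ann. PDE 6 (2020).

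[BFP] M. Berti, R. Feola, F. Pusateri, *Birkhoff normal form and long time existence for periodic gravity water waves*, Comm. Pure Appl. Math. 76 (2023), 1416–1494.

[BG] R. Berforini D'Aquino, R. Grande, *Almost global large deviations principle for the KdV equation*, arXiv:2605.00484.

[BGMS] M. Berti, R. Grande, A. Maspero, G. Staffilani, *Rogue waves and large deviations for 2D pure gravity deep water waves*, arXiv:2510.15159.

[BMM1] M. Berti, A. Maspero, F. Murgante, *Local well posedness of the Euler–Korteweg equations on $\mathbb T^d$*, J. Dynam. Differential Equations 33 (2021).

[BMM2] M. Berti, A. Maspero, F. Murgante, *Hamiltonian Birkhoff normal form for gravity-capillary water waves with constant vorticity: almost global existence*, Ann. PDE 10 (2024).

[BMV] M. Berti, A. Maspero, P. Ventura, *On the analyticity of the Dirichlet–Neumann operator and Stokes waves*, Rend. Lincei Mat. Appl. 33 (2022).

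[Bog] V. I. Bogachev, *Gaussian measures*, Amer. Math. Soc., 1998.

[Bou] J. Bourgain, *On diffusion in high-dimensional Hamiltonian systems and PDE*, J. Anal. Math. 80 (2000).

[CGL] H. Cong, M. Gao, J. Liu, *Long time stability of KAM tori for nonlinear wave equation*, arXiv:1404.7556.

[CW] W. Craig, P. Worfolk, *An integrable normal form for water waves in infinite depth*, Physica D 84 (1995).

[DGV] G. Dematteis, T. Grafke, E. Vanden-Eijnden, *Rogue waves and large deviations in deep sea*, Proc. Natl. Acad. Sci. USA 115 (2018).

[DIP] Y. Deng, A. Ionescu, F. Pusateri, *On the wave turbulence theory of 2D gravity waves, II: propagation of randomness*, preprint, 2025.

[DLZ] A. I. Dyachenko, Y. V. Lvov, V. E. Zakharov, *Five-wave interaction on the surface of deep fluid*, Physica D 87 (1995).

[DZ] A. I. Dyachenko, V. E. Zakharov, *Is free-surface hydrodynamics an integrable system?*, Phys. Lett. A 190 (1994).

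[FG] R. Feola, F. Giuliani, *Quasi-periodic traveling waves on an infinitely deep fluid under gravity*, arXiv:2005.08280.

[GGKS] M. A. Garrido, R. Grande, K. M. Kurianski, G. Staffilani, *Large deviations principle for the cubic NLS equation*, Comm. Pure Appl. Math. 76 (2023), 4087–4136.

[La] D. Lannes, *Well-posedness of the water-waves equations*, J. Amer. Math. Soc. 18 (2005).

[Li] G. Lindgren, *Some properties of a normal process near a local maximum*, Ann. Math. Statist. 41 (1970).

[Ne] N. N. Nekhoroshev, *An exponential estimate of the time of stability of nearly integrable Hamiltonian systems*, Russian Math. Surveys 32 (1977).
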